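\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{mdframed}
\usepackage{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\en}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\range}{range}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{inftheorem}{Informal Theorem}
\newmdtheoremenv{question}{Question}
\numberwithin{equation}{section}

\title{Fast and Unconditionally Backward Stable Randomized Algorithms\\
for Badly Scaled Least-Squares Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

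\begin{abstract}
Randomized solvers handle tall least-squares problems in nearly linear time.
Epperly proved that one of them, iterative sketching, is forward stable, and
later work produced backward stable variants. Those theorems assume a matrix of
full numerical rank, and they allow every row an error proportional to the
largest row. This paper removes both restrictions without increasing the
asymptotic cost. Given any $A\in\real^{m\times n}$ with $m\ge n$, any $b$, and
any positive scales with $|a_{ij}|\le p_iq_j$, we compute the exact solution of
a problem whose data satisfy $|\Delta a_{ij}|\le cu\,p_iq_j$ and
$|\Delta b_i|\le cu|b_i|$. Here $u$ is the unit roundoff and $c$ is a polynomial
in the dimensions. The method uses one working precision and
$O(mn\log(1/u)+n^3\log n)$ operations, whatever the rank, the condition number,
and the spread of the scales. Its row-wise bound has no growth factor, unlike the
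classical bound for pivoted Householder QR.
\end{abstract}

\section{Introduction}

This paper concerns the linear least-squares problem
\begin{equation}\label{eq:ls}
  \min_{y\in\real^n}\norm{b-Ay},\qquad A\in\real^{m\times n},\quad b\in\real^m,\quad m\ge n,
\end{equation}
solved in floating point arithmetic with unit roundoff $u$. Householder QR
factorization takes $O(mn^2)$ operations. However ill-conditioned $A$ may be, the
computed solution is exact for data in which each column has moved by a relative
amount of order $u$ \cite[Thm.~20.3]{Hig02}. With column pivoting and row sorting,
the changes are also small row by row, up to a growth factor \cite{PR69,CH98}.
Weighted problems need this second property. When the row norms differ by more than
$1/u$, a perturbation that is small in norm can erase most of the equations.

For $m\gg n$, solvers based on random embeddings \cite{RT08,AMT10,PW16,OPA19} are
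asymptotically faster. Their stability theory has advanced in three steps:
\begin{itemize}
\item Meier, Nakatsukasa, Townsend, and Webb \cite{MNTW24} found that a standard
  form of sketch-and-precondition is unstable.
\item Epperly \cite{Epp24} proved that iterative sketching is \emph{forward stable},
  at a cost of $O(mn\log(n/u)+n^3\log n)$ operations.
\item Epperly, Meier, and Nakatsukasa \cite{EMN24} gave two \emph{backward stable}
  solvers of the same cost, SPIR and FOSSILS. Xu and Lu \cite{XL24} independently
  proposed another.
\end{itemize}
The stability theorems in \cite{Epp24,EMN24,XL24} assume that $\kappa(A)u$ is small,
where $\kappa(A)$ is the condition number, and their conclusions are normwise.
Scaling the columns turns a normwise guarantee into a columnwise one. The rows cannot
be treated in this way, because scaling them changes the solution.

\begin{question}\label{que:main}
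Can a solver with the cost of iterative sketching be backward stable for every input,
with errors that respect the scale of each row?
\end{question}

We show that it can. Our contributions are the following:
\begin{enumerate}
\item \textbf{An algorithm.} \emph{Balanced iterative sketching}
  (Algorithm~\ref{alg:main}) applies iterative sketching to a regularized augmented
  system. It searches for a scaling at which the two blocks of the solution have
  comparable norms, and it finishes with one line search.
\item \textbf{A proof of unconditional backward stability.}
\begin{inftheorem}
Let $|a_{ij}|\le p_iq_j$, where $p_i,q_j>0$. With high probability, and in
$O(mn\log(1/u)+n^3\log n)$ operations, Algorithm~\ref{alg:main} returns an exact
least-squares solution for data $(A+\Delta A,\,b+\Delta b)$ with
\begin{equation}\label{eq:goal}
  |\Delta a_{ij}|\le cu\,p_iq_j,\qquad |\Delta b_i|\le cu\,|b_i|,
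\end{equation}
where $c$ is a polynomial in $m$ and $n$. The only assumption is $cu<1$.
\end{inftheorem}
\end{enumerate}
Theorem~\ref{thm:main} is the precise statement. The user chooses the scales, and
three choices deserve mention. (In the first two, we assume that $A$ has no zero column
and no zero row, respectively.)
\begin{itemize}
\item \textbf{Columnwise stability.} Take $p_i=1$ and $q_j=\max_i|a_{ij}|$. This gives
  the guarantee of Householder QR for matrices of any rank. It implies normwise backward
  stability. When $\kappa(A)u$ is small, Wedin's theorem \cite{Wed73} then gives the
  final forward and residual accuracy of \cite{Epp24}.
\item \textbf{Row-wise stability.} Take $p_i=\max_j|a_{ij}|$ and $q_j=1$. Each row of $A$
  and each entry of $b$ moves by a relative amount of order $u$.
\item \textbf{Two-sided scalings.} If $A=\diag(p)A_0\diag(q)$ and the entries of $A_0$ have
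  magnitudes in $[\alpha,1]$, then $|\Delta A|\le(cu/\alpha)|A|$ entry by entry.
\end{itemize}
The result is theoretical. We report no experiments, and our constants are chosen to keep
the proofs short.

\subsection{Relation to earlier work}

The closest work is \cite{Epp24,EMN24}. Our inner iteration is a damped form of the
implementation in \cite{Epp24}. We follow it with a second phase that never recomputes
the residual from the data, which is the mechanism behind \cite{EMN24}. The implementation
advice in \cite{EMN24} also includes column scaling and a ridge term of order $u$ for
numerically rank-deficient matrices. Our regularization develops that idea. A ridge term
alone cannot give row-wise stability, since it overwhelms the light rows. Refinement on the
augmented system with a free scaling parameter is due to Bj\"orck \cite{Bjo67}. To our
knowledge, the search in Section~\ref{sec:search}, the treatment of its endpoints, and the
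line search in Section~\ref{sec:line} are new.

The row-wise analysis of pivoted Householder QR is due to Powell and Reid \cite{PR69} and
Cox and Higham \cite{CH98}; see \cite[Thm.~20.7]{Hig02}. It contains a growth factor that is
bounded by $\sqrt m(1+\sqrt2)^{n-1}$, and its bound on $\Delta b_i$ includes a term
proportional to the $i$th row of $A$. Neither feature appears in \eqref{eq:goal}. On the other
hand, one run of pivoted QR is stable for the rows and the columns simultaneously, while one
run of our method serves one pair $(p,q)$.

Iterative methods for stiff weighted problems were studied in \cite{BV01}, for weights that
fall into a few layers, and in \cite{CO24}, which names error bounds independent of the weights
as a goal. For square systems, \cite{DNR26} obtains backward error bounds with little or no
dependence on the conditioning, at a cost polynomial in the inverse of the target error.

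\subsection{Plan for paper}

Section~\ref{sec:background} collects background and reduces \eqref{eq:goal} to three conditions
on an augmented system. Section~\ref{sec:alg} presents the algorithm.
Section~\ref{sec:proof} states and proves the stability theorem.
Section~\ref{sec:conclusions} lists what remains open.

\subsection{Notation}

We write $\norm{\cdot}$ for the Euclidean and spectral norms, $a_i^\top$ for the $i$th row of $A$,
and $(\lambda,x)$ for a stacked vector. The embedding dimension is $d\ge n$. The symbol $O(\cdot)$
hides absolute constants. The relation $\alpha\lesssim\beta$ means $\alpha\le c'\beta$ for a
polynomial $c'$ in $m,n,d$, and $O_*(\beta)$ is a scalar, vector, or matrix of norm $\lesssim\beta$.
We write $\alpha\simeq\beta$ if $|\alpha-\beta|\lesssim u|\beta|$, entry by entry for vectors and
diagonal matrices.

The algorithm uses the regularization levels
\[
  \eps=c_0u,\qquad \eps'=10^4\eps\le1,
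\]
where $c_0$ is a polynomial in $m,n,d$. The polynomials hidden in $\lesssim$ do not depend on $c_0$,
which is chosen last. We abbreviate $O_*(u/\eps)=O_*(1/c_0)$ to $o(1)$. Finitely many such terms
occur, and $c_0$ is taken so large that each is below any absolute constant required of it.

\section{Background}\label{sec:background}

\subsection{Rounding errors}

We use the standard model \cite[\S2.2]{Hig02}. Arithmetic operations and square roots have relative
error at most $u$, comparisons are exact, and there is no overflow or underflow.

\begin{fact}[{\cite[\S3.1, Thm.~8.5, Lem.~19.3, Thm.~19.4]{Hig02}}]\label{fact:fp}
The following hold for matrices and vectors of the sizes used here.
\begin{enumerate}
\item The computed value of $y^\top z$ equals $\bar y^\top z$ for some $\bar y\simeq y$.
\item The computed solution of a nonsingular triangular system with matrix $R$ is exact for a matrix
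  $R+O_*(u\norm R)$.
\item For any matrix $Y$ with at least as many rows as columns, Householder QR computes the exact
  triangular factor of some $Y+O_*(u\norm Y)$. The columns of the corresponding full orthogonal factor
  can be computed with error $O_*(u)$.
\end{enumerate}
\end{fact}

\subsection{Subspace embeddings}

A matrix $S$ with $d$ rows is a \emph{subspace embedding with distortion $1/2$} for a subspace if
$\frac12\norm y\le\norm{Sy}\le\frac32\norm y$ for all $y$ in that subspace. A \emph{sparse sign
embedding} has $\zeta$ entries $\pm\zeta^{-1/2}$ in each column, with random signs and positions.

\begin{fact}[\cite{Coh16}]\label{fact:cohen}
Fix a subspace of dimension at most $n$ and a number $\pi\in(0,1/2)$. A sparse sign embedding with
suitable $d=O(n\log(n/\pi))$ and $\zeta=O(\log(n/\pi))$ has distortion $1/2$ for this subspace with
probability at least $1-\pi$.
\end{fact}

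\subsection{The weighted problem and its augmented system}\label{sec:weighted}

Sort the rows so that $p_1\ge\dots\ge p_m$. The algorithm begins by overwriting the data:
\begin{equation}\label{eq:scale}
  a_{ij}\gets\frac{a_{ij}}{2m\,p_iq_j},\qquad b_i\gets\frac{b_i}{p_i},\qquad
  \delta_i\gets\Big(\frac{p_n}{p_i}\Big)^2,\qquad D=\diag(\delta_i).
\end{equation}
Until Section~\ref{sec:wrap}, the symbols $A,b,D$ denote the stored results. We have
\begin{equation}\label{eq:normal}
  \norm A\le1,\qquad 0<\delta_i\le1\quad(i\le n),\qquad \delta_i\ge1\quad(i\ge n).
\end{equation}
(If rounding puts $\delta_i$ on the wrong side of $1$, reset it to $1$.) Let $A_1,D_1$ be the blocks
belonging to the first $n$ rows, which we call \emph{heavy}. Let $A_2,D_2$ belong to the remaining
\emph{light} rows.

Problem \eqref{eq:ls} has become $\min_y\norm{D^{-1/2}(b-Ay)}$, and a solution $x$ is converted back by
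$x_j\gets x_j/(2mq_j)$. Multiplying $D$ by a scalar $t>0$ does not change the minimizers. Thus, for any
$t>0$, the optimality conditions read
\[
  K_t\begin{bmatrix}\lambda\\x\end{bmatrix}=\begin{bmatrix}b\\0\end{bmatrix},\qquad
  K_t=\begin{bmatrix}tD&A\\-A^\top&0\end{bmatrix}.
\]
The next lemma turns an approximate solution of this system into a backward error bound. It is a variant
of a construction of Kie{\l}basi\'nski and Schwetlick; see \cite[Lem.~20.6]{Hig02}.

\begin{lemma}[Certificate]\label{lem:cert}
Let $\bar D$ be diagonal and positive definite, let $x\ne0$, and put $z=\bar b-\bar D\lambda$. Suppose that
\begin{equation}\label{eq:cert}
  \norm{z-Ax}\le\eta\norm x,\qquad \norm{A^\top\lambda}\le\eta\norm\lambda,\qquad \lambda^\top z=0.
\end{equation}
Then $x$ minimizes $\norm{\bar D^{-1/2}(\bar b-(A+E)y)}$ over $y$ for some $E$ with $\norm E\le2\eta$.
\end{lemma}

\begin{proof}
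Put $P=I-xx^\top/\norm x^2$ and $E=(z-Ax)x^\top/\norm x^2-\lambda\lambda^\top AP/\norm\lambda^2$, omitting
the second term if $\lambda=0$. Then $\norm E\le2\eta$ and $(A+E)x=z$. Moreover,
$\lambda^\top(A+E)=(\lambda^\top z)x^\top/\norm x^2=0$. Since $\lambda=\bar D^{-1}(\bar b-(A+E)x)$, these are
the normal equations.
\end{proof}

Let $\bar K$ be $K_t$ with $\bar D$ in place of $tD$. For $v=(\lambda,x)$, the three quantities in
\eqref{eq:cert} can be read from the residual:
\begin{equation}\label{eq:resid}
  w=(\bar b,0)-\bar Kv=(z-Ax,\ A^\top\lambda),\qquad \langle v,w\rangle=\lambda^\top z.
\end{equation}

\section{Balanced iterative sketching}\label{sec:alg}

\subsection{Description of method}

The symmetric part of $K_t$ is positive semidefinite. Hence
\begin{equation}\label{eq:resolvent}
  \norm{(K_t+\mu I)^{-1}}\le1/\mu\qquad\text{for all }t,\mu>0.
\end{equation}
Consider the regularized solution
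\[
  v_t=(\lambda_t,x_t)=(K_t+\eps I)^{-1}(b,0).
\]
Its residual in the unregularized system is $\eps(\lambda_t,x_t)$. The certificate compares the first block
of the residual with $\norm{x_t}$ and the second with $\norm{\lambda_t}$. So the first two conditions in
\eqref{eq:cert} hold with $\eta=O(\eps)$ as soon as $\norm{\lambda_t}$ and $\norm{x_t}$ are comparable.

We look for such a $t$ by bisection on $[\eps,1/u]$. This interval does not depend on the weights, which is why
the cost does not depend on them either. If the search fails at the lower endpoint, then $x_\eps$ is already
backward stable. If it fails at the upper endpoint, we restore balance by adding to $x$ a vector orthogonal to
the first $n-1$ rows. A final line search enforces the third condition in \eqref{eq:cert}.

\subsection{Numerically stable implementation}

All linear systems that we solve have the form
\begin{equation}\label{eq:reg}
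  (K_t+\mu I)(\lambda,x)=(f,g),\qquad t\ge\eps,\quad \mu\in\{\eps,\eps'\}.
\end{equation}
Put $W=(tD+\mu I)^{-1}$ and $M=A^\top WA+\mu I$. Then \eqref{eq:reg} is equivalent to
\[
  Mx=A^\top Wf+g,\qquad \lambda=W(f-Ax).
\]
We sketch only the light rows, and only once. Let $N=D_2^{-1/2}A_2$, and let $T$ be the computed triangular factor
of $SN$. (Take $T=0$ if $m=n$.) For each pair $(t,\mu)$, let $R$ be the computed triangular factor of the
$3n\times n$ matrix
\begin{equation}\label{eq:stack}
  \begin{bmatrix}W_1^{1/2}A_1\\ t^{-1/2}T\\ \mu^{1/2}I\end{bmatrix},\qquad W_1=(tD_1+\mu I)^{-1}.
\end{equation}
Both factorizations use Householder QR. Define $\textsc{Prec}(r)=\frac19R^{-1}(R^{-\top}r)$, evaluated by two
triangular solves. Algorithm~\ref{alg:inner} solves \eqref{eq:reg}. Below, $C$ is a sufficiently large absolute constant.

\begin{algorithm}[t]
\caption{Regularized solves}\label{alg:inner}
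\begin{algorithmic}[1]
\Function{Iterate}{$t,\mu,f,g,x,J$}
  \For{$j=1,\dots,J$}
    \State $\lambda\gets W(f-Ax)$, \quad $r\gets A^\top\lambda+g-\mu x$, \quad $x\gets x+\textsc{Prec}(r)$
  \EndFor
  \State \Return $(W(f-Ax),\,x)$
\EndFunction
\Function{Solve}{$t,\mu,f,g$}
  \State $J\gets\lceil C\log(1/u)\rceil$, \quad $(\lambda,x)\gets\textsc{Iterate}(t,\mu,f,g,0,J)$
  \State $r_0\gets A^\top\lambda+g-\mu x$
  \For{$j=0,\dots,J-1$}
    \State $y_j\gets\textsc{Prec}(r_j)$, \quad $\ell_j\gets W(Ay_j)$, \quad $r_{j+1}\gets r_j-A^\top\ell_j-\mu y_j$
  \EndFor
  \State $\ell\gets\sum_j\ell_j$, \quad $y\gets\sum_jy_j$ \Comment{Sum from the last term to the first}
  \State \Return $(\lambda-\ell,\,x+y)$
\EndFunction
\end{algorithmic}
\end{algorithm}

To \emph{test} a value $t$, we call $\textsc{Iterate}(t,\eps,b,0,x,J)$. The value \emph{passes} if the result satisfies
$10\norm\lambda>\norm x$, and it \emph{fails} otherwise. The first test starts from $x=0$ with
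$J=\lceil C\log(1/u)\rceil$. Each later test starts from the $x$ returned by the previous one, with
$J=\lceil C(1+|\log(t/t_{\rm prev})|)\rceil$. Algorithm~\ref{alg:main} is the complete method.

\begin{algorithm}[t]
\caption{Balanced iterative sketching}\label{alg:main}
\begin{algorithmic}[1]
\Require $A$, $b$, scales $p,q$, embedding $S$
\Ensure A solution $x$, converted back by $x_j\gets x_j/(2mq_j)$
\State If $b=0$, \Return $0$. Otherwise sort the rows, apply \eqref{eq:scale}, and compute $T$.
\If{$\eps$ fails}
  \State $(\lambda,x)\gets\textsc{Solve}(\eps,\eps,b,0)$ and \Return $x$\label{line:low}
\ElsIf{$1/u$ passes}
  \State $t\gets1/u$, \quad $v=(\lambda,x)\gets\textsc{Solve}(t,\eps,b,0)$
  \State Find $\nu\perp a_1,\dots,a_{n-1}$ with $\norm\nu=\norm v$ and $\nu^\top x\ge0$
    \Comment{QR of $[a_1\cdots a_{n-1}]$}
  \State $(\lambda,x)\gets\textsc{Solve}(t,\eps,b,\eps\nu)$\label{line:high}
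\Else
  \State Bisect $[\eps,1/u]$ at geometric means until $t$ passes, $t'$ fails, and $t<t'\le1.001t$
  \State $(\lambda,x)\gets\textsc{Solve}(t,\eps,b,0)$\label{line:mid}
\EndIf
\State $(\lambda',x')\gets\textsc{Solve}(t,\eps',\eps'\lambda,\eps'x)$\label{line:dir}
  \Comment{Search direction}
\State $\beta\gets tD\lambda$; \quad $z_i\gets b_i-\beta_i$ if $|b_i|\le\norm x$, and
  $z_i\gets a_i^\top x+\eps\lambda_i$ otherwise
\State $h_0\gets\lambda^\top z$, \quad $h_1\gets(\lambda')^\top(z-\beta)$, \quad
  $h_2\gets\sum_it\delta_i(\lambda_i')^2$, \quad $\omega\gets(h_1^2+4h_0h_2)^{1/2}$
\State $s\gets(h_1+\omega)/(2h_2)$ if $h_1\ge0$, and $s\gets2h_0/(\omega-h_1)$ otherwise\label{line:root}
\State \Return $x+sx'$\label{line:out}
\end{algorithmic}
\end{algorithm}

\subsection{Two estimates in exact arithmetic}

We measure the error in $x$ with the norm
\[
  \en y=(y^\top My/\mu)^{1/2}=\big(\norm y^2+\norm{W^{1/2}Ay}^2/\mu\big)^{1/2}.
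\]

\begin{lemma}[Energy norm]\label{lem:norm}
For $0<\mu\le1$ and all $y,f,g$,
\[
  \norm{(WAy,y)}\le\en y\le\frac{2\norm y}{\mu},\qquad \norm{My}\le2\en y,\qquad
  \en{M^{-1}(A^\top Wf+g)}\le\frac{\norm{(f,g)}}{\mu}.
\]
\end{lemma}

\begin{proof}
The first two claims follow from $\norm W\le1/\mu$ and $\norm M\le2/\mu$. For the third, let $My=A^\top Wf+g$. Then
$\mu\en y^2=\langle(WAy,y),(f,g)\rangle\le\en y\,\norm{(f,g)}$.
\end{proof}

In the next lemma $\mu=\eps$, and a subscript shows the value of $t$ that defines the norm.

\begin{lemma}[Dependence on $t$]\label{lem:cont}
Let $t,t'>0$ and $\Lambda=\max(t/t',t'/t)$. Then
\begin{equation}\label{eq:lip}
  \norm{v_{t'}-v_t}\le2\,|t/t'-1|\,\norm{v_t}.
\end{equation}
If $\en{x-x_t}_t\le\norm{v_t}$, then $\en{x-x_{t'}}_{t'}\le4\Lambda^2\norm{v_{t'}}$.
\end{lemma}

\begin{proof}
Put $\theta=t/t'$ and $\tilde v=(\theta\lambda_t,x_t)$. Using $A^\top\lambda_t=\eps x_t$, we find
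\[
  (K_{t'}+\eps I)(\tilde v-v_{t'})=\eps(\theta-1)(\lambda_t,-x_t).
\]
By \eqref{eq:resolvent}, $\norm{\tilde v-v_{t'}}\le|\theta-1|\norm{v_t}$. The same bound holds for $\norm{\tilde v-v_t}$,
which proves \eqref{eq:lip}. Exchanging $t$ and $t'$ in \eqref{eq:lip} gives $\norm{v_t}\le2\Lambda\norm{v_{t'}}$.
Lemma~\ref{lem:norm}, applied to the last display, gives $\en{x_t-x_{t'}}_{t'}\le\Lambda\norm{v_t}$. Finally,
$\en\cdot_{t'}\le\Lambda^{1/2}\en\cdot_t$, so
$\en{x-x_{t'}}_{t'}\le2\Lambda\norm{v_t}\le4\Lambda^2\norm{v_{t'}}$.
\end{proof}

\section{Balanced iterative sketching is backward stable}\label{sec:proof}

\begin{theorem}[Unconditional backward stability]\label{thm:main}
There are polynomials $c_0$ and $c$ in $m,n,d$ such that the following holds whenever $cu<1$. Let
$A\in\real^{m\times n}$ with $m\ge n$, let $b\in\real^m$, and let $p_i,q_j>0$ satisfy $|a_{ij}|\le p_iq_j$. Suppose that $S$
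is a subspace embedding with distortion $1/2$ for $\range(N)$, and that the computed sketch is $SN+O_*(u)$. Then the
computed output of Algorithm~\ref{alg:main} minimizes
\[
  \norm{(b+\Delta b)-(A+\Delta A)y}\quad\text{for some}\quad
  |\Delta a_{ij}|\le cu\,p_iq_j,\quad |\Delta b_i|\le cu\,|b_i|.
\]
Apart from the product $SN$, the number of operations is
\[
  O\big((\nnz(A)+m+n^2)\log(1/u)+dn^2+n^3\log n\big).
\]
In particular, with a sparse sign embedding, the guarantee holds with probability at least $0.99$ and the total cost is
$O(mn\log(1/u)+n^3\log n)$.
\end{theorem}

Randomness enters only through $S$. The rest of this section proves the theorem. We assume $b\ne0$, and the variables of
the algorithms now denote their computed values.

\subsection{The computed R-factor}

\begin{proposition}[Preconditioner]\label{prop:prec}
There is an absolute constant $\gamma<1$ such that, for all $t,\mu$ as in \eqref{eq:reg} and every $r$, the computed vector
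$y=\textsc{Prec}(r)$ satisfies $\en{M^{-1}r-y}\le\gamma\en{M^{-1}r}$. Consequently, $\en y\le2\en{M^{-1}r}$.
\end{proposition}

\begin{proof}
Write $\norm x_M=(x^\top Mx)^{1/2}\ge\eps^{1/2}\norm x$. Let $Y$ be the exact matrix \eqref{eq:stack} with $SN$ in place of $T$.
For a light row, $\mu\le10^4t\delta_i$, so $W_{ii}\le1/(t\delta_i)\le10001\,W_{ii}$. The embedding property therefore gives
\[
  \tfrac12\norm x_M\le\norm{Yx}\le151\norm x_M\qquad\text{for all }x.
\]
We have $\norm{SN}\le3/2$, $t^{-1/2}\le\eps^{-1/2}$, and $\norm Y=O(\eps^{-1/2})$. Applying Fact~\ref{fact:fp} to both
factorizations shows that $\norm{Rx}$ and $\norm{Yx}$ differ by $O_*(u\eps^{-1/2}\norm x)=o(1)\norm x_M$. Hence
\[
  \tfrac13\norm x_M\le\norm{Rx}\le200\norm x_M,\qquad \kappa(R)=O(1/\eps).
\]
The matrix $\frac19(R^\top R)^{-1}M$ is self-adjoint in the $M$ inner product, with eigenvalues in $[600^{-2},1]$. This proves the
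claim for exact triangular solves, with factor $1-600^{-2}$. By Fact~\ref{fact:fp}, the rounding error $e$ in $y$ satisfies
\[
  \norm e_M\le3\norm{Re}\lesssim u\,\kappa(R)\norm{R^{-\top}r}=o(1)\norm{M^{-1}r}_M.
\]
So the factor increases by $o(1)$.
\end{proof}

\subsection{Accuracy of the regularized solves}

Let $v_\star=(\lambda_\star,x_\star)$ be the exact solution of \eqref{eq:reg}, and put $V=\norm{v_\star}$. The second block row gives
$\norm g\le2V$. We assume no bound on $f$, whose light entries may be far larger than $V$. Set $\gamma_1=(1+\gamma)/2$.

\begin{lemma}[First phase]\label{lem:iterate}
Let $\rho_j$ be the value of $\en{x-x_\star}$ after $j$ steps of \textsc{Iterate}. Then $\rho_j\le\gamma_1^j\rho_0+o(1)V$. The returned
pair lies within $2\rho_J+o(1)V$ of $v_\star$.
\end{lemma}

\begin{proof}
Consider a step that starts at $x$, and put $\rho=\en{x-x_\star}$, so that $\norm x\le V+\rho$. The computed multiplier is
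\begin{equation}\label{eq:lam}
  \lambda=(I+\Theta)W(f-Ax+e),\qquad \Theta=O_*(u)\text{ diagonal},\qquad e=O_*(u\norm x).
\end{equation}
Here $W(f-Ax)=\lambda_\star+WA(x_\star-x)$ and $We=o(1)\norm x$. By Lemma~\ref{lem:norm},
\[
  \norm{(\lambda,x)-v_\star}\le\rho+o(1)(V+\rho),
\]
which proves the last claim. It also shows that $\norm\lambda=O(V+\rho)$. Thus the computed residual is
\[
  r=A^\top\lambda+g-\mu x+O_*(u(V+\rho))=M(x_\star-x)+A^\top We+O_*(u(V+\rho)),
\]
and Lemma~\ref{lem:norm} gives
\begin{equation}\label{eq:rerr}
  \en{M^{-1}r-(x_\star-x)}=o(1)(V+\rho).
\end{equation}
The rounding error in the update of $x$ is $O_*(u(V+\rho))$, so its energy norm is also $o(1)(V+\rho)$. By
Proposition~\ref{prop:prec}, the new error is at most $\gamma\rho+o(1)(V+\rho)\le\gamma_1\rho+o(1)V$. Summing the geometric series completes the proof.
\end{proof}

\begin{lemma}[Second phase]\label{lem:solve}
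The output $v$ of \textsc{Solve} satisfies
\[
  v=v_\star+o(1)V,\qquad (K_t+\mu I)v=(\tilde f,g)+O_*(uV)\quad\text{for some }\tilde f\simeq f.
\]
\end{lemma}

\begin{proof}
The first phase starts with $\rho_0\le2V/\mu\le V/u$. It therefore ends with $\rho_J=o(1)V$ and $(\lambda,x)=v_\star+o(1)V$.
Put $\sigma_j=\en{M^{-1}r_j}$. By \eqref{eq:rerr}, $\sigma_0=o(1)V$. In the second phase,
\[
  \ell_j=W(Ay_j+e_j),\qquad r_{j+1}=r_j-A^\top\ell_j-\mu y_j+k_j,
\]
with $e_j=O_*(u\norm{y_j})$. Proposition~\ref{prop:prec} and Lemma~\ref{lem:norm} show that $y_j$, $\ell_j$, $W^{-1}\ell_j$, and $r_j$ all have
norm $O(\sigma_j)$. Hence $e_j,k_j=O_*(u\sigma_j)$. Since
\[
  M^{-1}r_{j+1}=(M^{-1}r_j-y_j)+M^{-1}(k_j-A^\top We_j),
\]
we obtain $\sigma_{j+1}\le(\gamma+o(1))\sigma_j\le\gamma_1\sigma_j$. In particular, $\norm{r_J}\le uV$ and $\sum_j\sigma_j=o(1)V$.

In the reverse summation, the term with index $j$ takes part in at most $j+1$ additions. The series $\sum_j(j+1)(1+u)^j\gamma_1^j$ is $O(1)$.
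So the summation errors in $y$, $\ell$, and $W^{-1}\ell$ are $O_*(uV)$, with no dependence on $J$. Adding the recurrences gives
\begin{equation}\label{eq:sums}
  W^{-1}\ell=Ay+O_*(uV),\qquad A^\top\ell+\mu y=r_0+O_*(uV),\qquad (\ell,y)=o(1)V.
\end{equation}
The last relation proves the first claim.

The output is $v=\big((I+\Theta')(\lambda-\ell),\ x+y+O_*(uV)\big)$, with $\Theta'=O_*(u)$ diagonal. By \eqref{eq:lam} and \eqref{eq:sums}, the first
block of $(K_t+\mu I)v$ is $(I+\Theta')(I+\Theta)f+O_*(uV)$. By \eqref{eq:sums} and $r_0=A^\top\lambda+g-\mu x+O_*(uV)$, the second block is
$g+O_*(uV)$.
\end{proof}

\subsection{The search}\label{sec:search}

Call a pair $v=(\lambda,x)\ne0$ \emph{balanced} at $t$ if, for some $\tilde b\simeq b$, the residual $w=(\tilde b,0)-K_tv$ has first block
$\eps\lambda+O_*(u\norm v)$ and
\begin{equation}\label{eq:bal}
  \min(\norm\lambda,\norm x)\ge\tfrac1{25}\norm v,\qquad \norm w\le2\eps\norm v,\qquad
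  \langle v,w\rangle\ge\tfrac15\eps\norm v^2.
\end{equation}

\begin{proposition}[Outcome of the search]\label{prop:search}
The pair computed in line~\ref{line:low} of Algorithm~\ref{alg:main} satisfies $x\ne0$ and $\norm\lambda\le\norm x/8$. The pairs computed in
lines~\ref{line:high} and~\ref{line:mid} are balanced at $t$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:cont} and~\ref{lem:iterate} and induction, every test ends with $\en{x-x_t}_t\le10^{-5}\norm{v_t}$ if $C$ is large enough. It then
returns a pair within $10^{-4}\norm{v_t}$ of $v_t$.

The function $\phi(\lambda,x)=10\norm\lambda-\norm x$ has Lipschitz constant $\sqrt{101}$. So a pass implies $\phi(v_t)\ge-0.002\norm{v_t}$, and a failure
implies $\phi(v_t)\le0.002\norm{v_t}$. We use two elementary implications:
\begin{align}
  \phi(v)\le0.03\norm v&\implies\norm\lambda\le0.103\norm v\ \text{ and }\ \norm x\ge0.99\norm v,\label{eq:imp1}\\
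  \phi(v)\ge-0.03\norm v&\implies\norm\lambda\ge0.09\norm v.\label{eq:imp2}
\end{align}
The claim about line~\ref{line:low} follows from \eqref{eq:imp1} and Lemma~\ref{lem:solve}.

In line~\ref{line:mid}, \eqref{eq:lip} gives $\norm{v_{t'}-v_t}\le0.002\norm{v_t}$. Since $t$ passes and $t'$ fails,
$|\phi(v_t)|\le0.03\norm{v_t}$, and both implications apply. By Lemma~\ref{lem:solve}, the computed pair is $v_t+o(1)\norm{v_t}$ and has
$w=\eps v+O_*(u\norm v)$. It is therefore balanced.

Now consider line~\ref{line:high}, where $t=1/u$. Let $v=(\lambda,x)$ be the result of the first solve in this branch. The estimates are homogeneous, so we
may take $\norm v=1$. By \eqref{eq:imp2}, $\norm\lambda\ge0.09-o(1)$. Let $g$ be the computed value of $\eps\nu$, and redefine $\nu=g/\eps$. By
Fact~\ref{fact:fp},
\[
  \norm\nu=1+o(1),\qquad \nu^\top x\ge-|o(1)|,\qquad a_i^\top\nu=O_*(u)\quad(i<n).
\]
Define $\xi_i=0$ for $i<n$ and $\xi_i=-a_i^\top\nu/(t\delta_i)$ for $i\ge n$. By \eqref{eq:normal}, $\xi=O_*(u)$. It follows that
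$K_t(\xi,\nu)=O_*(u)$, so
\[
  (K_t+\eps I)(\xi,\nu)=(0,g)+O_*(u).
\]
By \eqref{eq:resolvent}, linearity, and Lemma~\ref{lem:solve}, the second solve returns $v^+=v+(0,\nu)+o(1)$. Its residual is
\[
  w=\eps v^+-(0,g)+O_*(u)=\eps(v+o(1)),
\]
and the first block of $w$ has the required form. Up to $o(1)$ terms, we have $\norm{v^+}\le2$, $\norm{x^+}\ge1$,
$\norm{\lambda^+}\ge0.09$, and $\langle v^+,v\rangle\ge1$. These bounds imply \eqref{eq:bal} for $v^+$.
\end{proof}

\subsection{The exit at the lower endpoint}

If $\lambda$ is small at $t=\eps$, we keep $x$ and change the heavy entries of $\lambda$. This change takes place only in the proof.

\begin{proposition}[Early exit]\label{prop:low}
The vector $x$ returned in line~\ref{line:low} satisfies \eqref{eq:cert} for some multiplier, with $\bar D=\eps D$, $\bar b\simeq b$, and $\eta=15\eps$.
\end{proposition}

\begin{proof}
Normalize so that $\norm x=1$ and $\norm\lambda\le1/8$. Lemma~\ref{lem:solve} provides $\bar b\simeq b$ for which the residual \eqref{eq:resid} is
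$(w_1,w_2)=\eps(\lambda,x)+O_*(u)$. Thus
\[
  \norm{w_1}\le\eps/7,\qquad \norm{w_2}\le1.01\eps,\qquad H(0):=\lambda^\top w_1+x^\top w_2\in[0.99\eps,\,1.03\eps].
\]
Identify $\xi\in\real^n$ with a vector in $\real^m$ supported on the heavy rows. By \eqref{eq:normal},
\begin{equation}\label{eq:heavy}
  \norm{\bar D\xi}^2\le\eps\,\xi^\top\bar D\xi\le\eps^2\norm\xi^2.
\end{equation}
The pair $(\lambda+\xi,x)$ has residual blocks $w_1(\xi)=w_1-\bar D\xi$ and $w_2(\xi)=w_2+A_1^\top\xi$. By \eqref{eq:resid}, we need a vector $\xi$ with
$\norm{w_1(\xi)}\le\eta$, $\norm{w_2(\xi)}\le\eta\norm{\lambda+\xi}$, and
\[
  H(\xi):=(\lambda+\xi)^\top w_1(\xi)+x^\top w_2(\xi)=0.
\]

\emph{Case 1: $\sigma_{\min}(A_1)\ge3\eps$.} Consider the continuous map
\[
  \xi\longmapsto-A_1^{-\top}\big(w_2+x\,(\lambda+\xi)^\top w_1(\xi)\big).
\]
On the ball $\norm\xi\le1/2$, its values have norm at most $\frac13\big(1.01+\frac58(\frac17+\frac12)\big)<\frac12$. By Brouwer's theorem, it has a fixed
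point in this ball. At the fixed point, $w_2(\xi)=-x\,(\lambda+\xi)^\top w_1(\xi)$ and $\norm{w_1(\xi)}\le\eps$. All three requirements follow.

\emph{Case 2: $\norm{A_1^\top\xi_0}\le3\eps$ for a unit vector $\xi_0$.} Then
\[
  H(\theta\xi_0)=H(0)+\alpha_1\theta-\alpha_2\theta^2,\qquad
  |\alpha_1|\le(\tfrac17+\tfrac18+3)\eps,\qquad \alpha_2=\xi_0^\top\bar D\xi_0\in(0,\eps].
\]
This quadratic has two real roots, with product $-H(0)/\alpha_2$. Let $\theta$ be the root of smaller modulus, so that $\alpha_2\theta^2\le H(0)$, and put
$\xi=\theta\xi_0$. By \eqref{eq:heavy},
\[
  \norm{w_1(\xi)}\le\eps/7+(\eps H(0))^{1/2}\le2\eps.
\]
The quadratic is positive on $[-\frac14,\frac14]$, so $|\theta|\ge\frac14$ and $\norm{\lambda+\xi}\ge|\theta|/2$. Therefore
\[
  \norm{w_2(\xi)}\le1.01\eps+3\eps|\theta|\le7.04\,\eps|\theta|\le15\eps\norm{\lambda+\xi}.\qedhere
\]
\end{proof}

\subsection{The line search}\label{sec:line}

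A balanced pair meets the first two conditions in \eqref{eq:cert}, but it has $\lambda^\top z>0$. We move along a ray on which the first two conditions
persist until $\lambda^\top z$ reaches zero.

\begin{proposition}[Final output]\label{prop:line}
Suppose that $v=(\lambda,x)$ is balanced at $t$. Then lines~\ref{line:dir}--\ref{line:out} are well defined. Their output satisfies \eqref{eq:cert} for some
multiplier, with $\bar D\simeq tD$, $\bar b\simeq b$, and $\eta=600\eps'$.
\end{proposition}

\begin{proof}
Normalize so that $\norm v=1$. By \eqref{eq:resolvent} and Lemma~\ref{lem:solve}, the direction $v'=(\lambda',x')$ satisfies
\begin{equation}\label{eq:dir}
  \norm{v'}\le2,\qquad K_tv'=\eps'(v-v')+O_*(u).
\end{equation}
In particular, $\norm{tD\lambda'}\le\norm{K_tv'}+\norm{x'}=O(1)$.

\emph{Step 1: The vector $z$.} Balance gives $\tilde b-tD\lambda=Ax+\eps\lambda+O_*(u)$. We claim that
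\begin{equation}\label{eq:z}
  z=\tilde b-tD\lambda+O_*(u),\qquad |b_i-\beta_i-z_i|\lesssim u(|b_i|+|\beta_i|)\quad\text{for all }i.
\end{equation}
Suppose that $z_i$ is computed as $b_i-\beta_i$. Then the second relation is immediate. The first holds for this entry because $|b_i|\le2$, and hence
$|\beta_i|=O(1)$. Suppose instead that $z_i$ is computed as $a_i^\top x+\eps\lambda_i$. Then the first relation is immediate. It implies the second because
$|b_i|\ge1/26$.

\emph{Step 2: Absorbing the rounding errors.} If $|\beta_i|\le2|b_i|$, put $\bar\beta_i=\beta_i$ and $\bar b_i=\beta_i+z_i$. Otherwise, put
$\bar b_i=b_i$ and $\bar\beta_i=b_i-z_i$. In the second case, \eqref{eq:z} gives $|z_i-\beta_i|\ge|\beta_i|$. So in both cases \eqref{eq:z} implies
\[
  \bar b=\bar\beta+z,\qquad \bar b\simeq b,\qquad \bar\beta\simeq\beta,\qquad z-\bar\beta\simeq z-\beta.
\]
By Fact~\ref{fact:fp}, there are $\bar\lambda\simeq\lambda$ and $\bar\lambda'\simeq\lambda'$ for which, exactly,
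\[
  h_0=\bar\lambda^\top z,\qquad h_1=(\bar\lambda')^\top(z-\bar\beta).
\]
Let $\bar D_{ii}=\bar\beta_i/\bar\lambda_i$ if $\lambda_i\ne0$. If $\lambda_i=0$, then $\bar\beta_i=0$, and we let $\bar D_{ii}=t\delta_i$. Then
\[
  \bar D\simeq tD,\qquad z=\bar b-\bar D\bar\lambda,\qquad \bar h_2:=(\bar\lambda')^\top\bar D\bar\lambda'\simeq h_2.
\]
Put $\bar v=(\bar\lambda,x)$, $\bar v'=(\bar\lambda',x')$, and $k=\bar v-\bar v'$, so that $\norm k\le4$. From \eqref{eq:z}, \eqref{eq:dir}, and
$\norm{tD\lambda'}=O(1)$, we obtain
\begin{equation}\label{eq:barred}
  \bar w:=(\bar b,0)-\bar K\bar v=w+O_*(u),\qquad \bar K\bar v'=\eps'k+O_*(u).
\end{equation}

\emph{Step 3: The ray.} For $s\ge0$, define $v(s)=(\lambda(s),x(s))=\bar v+s\bar v'$. Its residual is $w(s)=\bar w-s\bar K\bar v'$. By \eqref{eq:resid},
\[
  h(s):=\langle v(s),w(s)\rangle=\lambda(s)^\top(\bar b-\bar D\lambda(s))=h_0+h_1s-\bar h_2s^2.
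\]
By \eqref{eq:bal} and \eqref{eq:barred}, $h_0=\langle\bar v,\bar w\rangle>0$. Substitute $\bar v=\bar v'+k$ and use
$\langle\bar v',\bar K\bar v'\rangle\ge0$:
\begin{align*}
  h(s)&=\langle v(s),\bar w\rangle-s\langle k,\bar K\bar v'\rangle-s(1+s)\langle\bar v',\bar K\bar v'\rangle\\
      &\le5\eps(1+s)-s\eps'\norm k^2.
\end{align*}
Since $\eps'=10^4\eps$, we conclude that
\begin{equation}\label{eq:ray}
  h(s)\ge0\implies\norm{v(s)-(1+s)\bar v}=s\norm k\le(1+s)/40.
\end{equation}
If $\bar\lambda'=0$, then $h$ would be a positive constant, and letting $s\to\infty$ in \eqref{eq:ray} would give
$\norm{\bar\lambda}\le\norm k\le1/40$. This contradicts \eqref{eq:bal}. Hence $\bar h_2>0$, and $h$ has a unique positive root $s_\star$.

\emph{Step 4: The certificate.} The formulas in line~\ref{line:root} add only numbers of one sign, and $h_2\simeq\bar h_2$. So the computed step is
$\simeq s_\star$, and the output is $\hat x=x(s_\star)+O_*(u(1+s_\star))$. By \eqref{eq:bal} and \eqref{eq:ray},
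\[
  \min(\norm{\lambda(s_\star)},\norm{\hat x})\ge(1+s_\star)/100.
\]
By \eqref{eq:barred}, $\norm{w(s_\star)}\le5\eps'(1+s_\star)$. Replacing $x(s_\star)$ with $\hat x$ raises this bound to at most $6\eps'(1+s_\star)$. Together with
$h(s_\star)=0$, these estimates give \eqref{eq:cert} for the pair $(\lambda(s_\star),\hat x)$.
\end{proof}

\subsection{Wrapping up}\label{sec:wrap}

\emph{Backward error.} By Propositions~\ref{prop:search}--\ref{prop:line} and Lemma~\ref{lem:cert}, the vector $\hat x$ obtained at either exit minimizes
$\norm{\bar D^{-1/2}(\bar b-(A+E)y)}$, where $\norm E=O(\eps)$, $\bar b\simeq b$, and $\bar D\simeq tD$. (At the early exit, $t=\eps$.)

Write $A^\circ,b^\circ$ for the original data and $x^\circ$ for the output after conversion. Then $\hat x_j=2m\bar q_jx_j^\circ$ for some
$\bar q_j\simeq q_j$. Also, $\bar p_i:=p_n(t/\bar D_{ii})^{1/2}\simeq p_i$. Hence $x^\circ$ solves the unweighted least-squares problem with entries
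\[
  2m\,\bar p_i\bar q_j(a_{ij}+e_{ij})=a^\circ_{ij}+O_*(\eps\,p_iq_j),\qquad \bar p_i\bar b_i\simeq b_i^\circ.
\]
Since $\eps=c_0u$, this is the required bound. We take $c$ large enough that $cu<1$ also ensures $\eps'\le1$ and $m\le1/u$.

\emph{Cost.} Put $L=\log(1/u)$. Sorting costs $O(m\log m)=O(mL)$, and computing $T$ costs $O(dn^2)$. Each step of Algorithm~\ref{alg:inner} costs
$O(\nnz(A)+m+n^2)$. The two endpoint tests and the at most three calls to \textsc{Solve} take $O(L)$ steps.

The bisection makes $O(\log L)$ tests. Its $j$th test changes $\log t$ by $O(2^{-j}L+1)$, so these tests take $O(L)$ steps in total. Each pair $(t,\mu)$
requires one factorization of \eqref{eq:stack}. Because $\log L\le\log n+L/n$, the factorizations cost
\[
  O(n^3\log L)=O(n^3\log n+n^2L).
\]

Finally, $N$ does not depend on $S$, so Fact~\ref{fact:cohen} applies with $\pi=0.01$. For a sparse sign embedding, the sketch costs
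$O(\zeta(\nnz(A)+m))$ operations. Its rounding error is $O_*(u)$, since $\norm S\le\sqrt m$ and $\norm N\le1$. This proves
Theorem~\ref{thm:main}.\qed

\section{Conclusions}\label{sec:conclusions}

Iterative sketching can be made backward stable for every input, with errors that respect any given scaling of the rows and columns, at the same asymptotic
cost as the forward stable method of \cite{Epp24}. This answers Question~\ref{que:main}. Two questions remain:
\begin{itemize}
\item Can the same operation count deliver $|\Delta A|\le cu|A|$ for every matrix? Theorem~\ref{thm:main} does not prove this. It allows fill-in at zero entries,
  and it is componentwise only when $|A|$ is comparable to a rank-one matrix. A general pattern seems to require balancing many scales at once, where we balance one.
\item How small can the constants be made? Ours are far too large to support claims about practical speed in double precision.
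\end{itemize}

\begin{thebibliography}{MNTW24}
\small

\bibitem[AMT10]{AMT10}
H.~Avron, P.~Maymounkov, and S.~Toledo. Blendenpik: Supercharging LAPACK's least-squares solver.
\emph{SIAM J. Sci. Comput.}, 32(3):1217--1236, 2010.

\bibitem[Bj\"o67]{Bjo67}
\AA.~Bj\"orck. Iterative refinement of linear least squares solutions I. \emph{BIT}, 7:257--278, 1967.

\bibitem[BV01]{BV01}
E.~Y. Bobrovnikova and S.~A. Vavasis. Accurate solution of weighted least squares by iterative methods.
\emph{SIAM J. Matrix Anal. Appl.}, 22(4):1153--1174, 2001.

\bibitem[CH98]{CH98}
A.~J. Cox and N.~J. Higham. Stability of Householder QR factorization for weighted least squares problems.
In \emph{Numerical Analysis 1997}, pages 57--73. Addison Wesley Longman, 1998.

\bibitem[CO24]{CO24}
E.~Carson and E.~Oktay. Mixed precision FGMRES-based iterative refinement for weighted least squares.
arXiv:2401.03755, 2024.

\bibitem[Coh16]{Coh16}
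M.~B. Cohen. Nearly tight oblivious subspace embeddings by trace inequalities.
In \emph{Proc. 27th ACM--SIAM Symposium on Discrete Algorithms}, pages 278--287, 2016.

\bibitem[DNR26]{DNR26}
M.~Derezi\'nski, Y.~Nakatsukasa, and E.~Rebrova. Towards universal convergence of backward error in linear system solvers.
arXiv:2604.16075, 2026.

\bibitem[EMN24]{EMN24}
E.~N. Epperly, M.~Meier, and Y.~Nakatsukasa. Fast randomized least-squares solvers can be just as accurate and stable as
classical direct solvers. arXiv:2406.03468, 2024.

\bibitem[Epp24]{Epp24}
E.~N. Epperly. Fast and forward stable randomized algorithms for linear least-squares problems.
\emph{SIAM J. Matrix Anal. Appl.}, 45(4), 2024. arXiv:2311.04362.

\bibitem[Hig02]{Hig02}
N.~J. Higham. \emph{Accuracy and Stability of Numerical Algorithms}. SIAM, second edition, 2002.

\bibitem[MNTW24]{MNTW24}
M.~Meier, Y.~Nakatsukasa, A.~Townsend, and M.~Webb. Are sketch-and-precondition least squares solvers numerically stable?
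\emph{SIAM J. Matrix Anal. Appl.}, 45(2), 2024. arXiv:2302.07202.

\bibitem[OPA19]{OPA19}
I.~K. Ozaslan, M.~Pilanci, and O.~Arikan. Iterative Hessian sketch with momentum.
In \emph{Proc. IEEE ICASSP}, pages 7470--7474, 2019.

\bibitem[PR69]{PR69}
M.~J.~D. Powell and J.~K. Reid. On applying Householder transformations to linear least squares problems.
In \emph{Proc. IFIP Congress 1968}, pages 122--126. North-Holland, 1969.

\bibitem[PW16]{PW16}
M.~Pilanci and M.~J. Wainwright. Iterative Hessian sketch: Fast and accurate solution approximation for constrained
least-squares. \emph{J. Mach. Learn. Res.}, 17(1):1842--1879, 2016.

\bibitem[RT08]{RT08}
V.~Rokhlin and M.~Tygert. A fast randomized algorithm for overdetermined linear least-squares regression.
\emph{Proc. Natl. Acad. Sci. USA}, 105(36):13212--13217, 2008.

\bibitem[Wed73]{Wed73}
P.-\AA.~Wedin. Perturbation theory for pseudo-inverses. \emph{BIT}, 13(2):217--232, 1973.

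\bibitem[XL24]{XL24}
R.~Xu and Y.~Lu. Randomized iterative solver as iterative refinement: A simple fix towards backward stability.
arXiv:2410.11115, 2024.

\end{thebibliography}

\end{document}
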